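\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[1-locally testable groups]{A short proof that 1-locally testable groups are free abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermiller, Holt and Rees proved that a finitely generated group is free
abelian if and only if its language of geodesics, over some generating set,
is 1-locally testable, and if and only if that language, over some generating
set, has an idempotent syntactic semigroup. Their proof depends on Schur's
theorem on groups whose center has finite index. We give a short direct proof,
which takes a longest commutator and produces one twice as long.
The same idea gives a brief proof of the Polymath theorem that homogeneous
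length functions vanish on commutators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a group $G$ with a finite symmetric (inverse-closed) generating set $X$,
we write $\Geo(G,X)$ for the language of geodesic words over $X$.
Strong restrictions on this language can determine the structure of $G$.
For instance, Gilman, Hermiller, Holt and Rees~\cite{GHHR} showed that the
virtually free groups are exactly those for which, with a suitable $X$,
the geodesics are defined by forbidding finitely many subwords.

In~\cite{HHR}, Hermiller, Holt and Rees studied the groups whose geodesics
are locally testable. The most restrictive case is that of the
\emph{1-locally testable} groups, in which, for some $X$, one can tell whether
a word is geodesic just from the set of letters that occur in it.
Their characterization of these groups~\cite[Theorem 3.2]{HHR} is the
equivalence of the first three conditions below. We add the fourth because
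it is all that the proof needs.

\medskip

\noindent{\bf Theorem \ref{thm:main}.} {\it
For a finitely generated group $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ is free abelian.
\item $G$ is 1-locally testable.
\item For some finite symmetric generating set $X$, the syntactic semigroup
of $\Geo(G,X)$ is idempotent.
\item For some finite symmetric generating set $X$, the square of every
geodesic word over $X$ is geodesic.
\end{enumerate}
}

\medskip

The main task is to show that $G$ is abelian. The proof in~\cite{HHR}
observes that powers of geodesics are geodesic, and deduces that $G$ is
torsion-free and that conjugation preserves the length of a generator.
The center therefore has finite index. Commutativity then comes from
Schur's theorem~\cite[Theorem 10.1.4]{Robinson}, by which such a group has
finite derived subgroup. That proof also quotes the Brzozowski--Simon
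characterization of $k$-locally testable languages~\cite{BS} to pass from
(2) to (3).

A second route to commutativity is now available. Condition (4) says that
word length is homogeneous, and the Polymath project~\cite{Polymath} proved
that a group with a homogeneous length function is abelian. Their argument
combines a splitting lemma, a recursive inequality in two variables, and an
estimate for a random walk; Gadgil~\cite{Gadgil} describes how it was found.

Our proof, in Section~\ref{sec:1test}, keeps the opening observations
of~\cite{HHR} and uses none of these three theorems. It rests on the standard
identity that expresses $[g^2,h]$ as a product of two conjugates of $[g,h]$.
We show that geodesics for the two factors concatenate to a geodesic, so a
longest commutator must be trivial. The only result that we quote is that a
finitely generated torsion-free abelian group is free abelian.

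That a product of two conjugates of $c$ is twice as long as $c$ is a special
case of the splitting lemma of~\cite{Polymath}; for word length we obtain it
from the pigeonhole principle. The step that we have not seen elsewhere is to
apply this fact to $[g^2,h]$. In Section~\ref{sec:length}, which is not needed
for Theorem~\ref{thm:main}, we show that this step also replaces the recursion
and the random walk in the homogeneous case of~\cite{Polymath}.

\section{Definitions and notation}\label{sec:defs}

Let $X^*$ be the set of all words over a finite set $X$, and $X^+$ the set of
non-empty words. Subwords are always contiguous. The \emph{support}
$\supp(w)$ of a word $w$ is the set of letters occurring in it.
A language $L \subseteq X^*$ is \emph{1-locally testable} if any two words
with the same support are both in $L$ or both outside $L$.

The \emph{syntactic semigroup} of $L$ is the quotient of $X^+$ obtained by
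identifying $u$ and $v$ whenever $sut \in L \iff svt \in L$ for all
$s,t \in X^*$. So this semigroup is idempotent precisely when
\begin{equation}\label{eq:idem}
swt \in L \iff sw^2t \in L \qquad \text{for all } s,t \in X^*,\ w \in X^+.
\end{equation}

Now let $X$ be a finite symmetric generating set of a group $G$.
The \emph{length} $|g|$ of $g \in G$ is the least length of a word over $X$
representing $g$, and a word of that length representing $g$ is a
\emph{geodesic} for $g$. Subwords of geodesics are geodesic.
The group $G$ is \emph{1-locally testable} if $\Geo(G,X)$ is 1-locally
testable for some such $X$.

We write $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h = (h^g)^{-1}h$.
In any group,
\begin{equation}\label{eq:comm}
[g,h]^g\,[g,h] \;=\; (g^{-2}g^hg)(g^{-1}g^h) \;=\; g^{-2}(g^h)^2 \;=\; [g^2,h].
\end{equation}

\section{1-locally testable groups}\label{sec:1test}

\begin{proposition}\label{prop:key}
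Let $X$ be a finite symmetric generating set of $G$. If the square of every
geodesic word over $X$ is geodesic, then $G$ is torsion-free and abelian.
\end{proposition}

\begin{proof}
If $w$ is geodesic then so are $w^2, w^4, w^8, \ldots$, and every power of
$w$ is a subword of one of these. Hence
\begin{equation}\label{eq:hom}
|g^n| = n|g| \qquad \text{for all } g \in G,\ n \ge 1.
\end{equation}
In particular $G$ is torsion-free. Also
$n|g^h| = |h^{-1}g^nh| \le n|g| + 2|h|$ for all $n \ge 1$, so
$|g^h| \le |g|$. By symmetry conjugate elements have equal length, and so
every conjugacy class is finite.

Fix $h \in G$. The commutator $[g,h] = (h^g)^{-1}h$ takes only finitely many
values, so we may choose $g$ to make $c := [g,h]$ as long as possible.
Two of the conjugates of $g$ by $c, c^2, c^3, \ldots$ coincide, so $g$
commutes with $c^m$ for some $m \ge 1$.

Let $u$ and $v$ be geodesics for $c^g$ and $c$; each has length $|c|$.
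The word $u^mv^m$ has length $2m|c|$ and represents $(c^m)^gc^m = c^{2m}$,
so it is geodesic by \eqref{eq:hom}. Its subword $uv$ is therefore geodesic,
and by \eqref{eq:comm} this subword represents $[g^2,h]$. Thus
\[ 2|c| = |[g^2,h]| \le |c|, \]
by the choice of $g$. So $|c| = 0$, and by maximality $h$ commutes with every
element of $G$. As $h$ was arbitrary, $G$ is abelian.
\end{proof}

\begin{theorem}\label{thm:main}
For a finitely generated group $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ is free abelian.
\item $G$ is 1-locally testable.
\item For some finite symmetric generating set $X$, the syntactic semigroup
of $\Geo(G,X)$ is idempotent.
\item For some finite symmetric generating set $X$, the square of every
geodesic word over $X$ is geodesic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $X$ consist of a basis $y_1,\ldots,y_r$ of $G$ and
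its inverses. Then $|y_1^{n_1}\cdots y_r^{n_r}| = \sum_i |n_i|$, so a word is
geodesic exactly when its support contains no pair $y_i, y_i^{-1}$.

(2)$\Rightarrow$(3). The words $swt$ and $sw^2t$ have the same support, so
\eqref{eq:idem} holds.

(3)$\Rightarrow$(4). Take $s$ and $t$ to be empty in \eqref{eq:idem}.

(4)$\Rightarrow$(1). By Proposition~\ref{prop:key}, the finitely generated
group $G$ is torsion-free and abelian, and so it is free abelian.
\end{proof}

\section{Homogeneous length functions}\label{sec:length}

Proposition~\ref{prop:key} used the finiteness of $X$ twice, to choose $c$
and to find $m$. Both uses can be avoided, and this gives a short proof of the
following theorem of Polymath. (A version with error terms is also proved
in~\cite{Polymath}; we do not consider it here.)

\begin{theorem}[\cite{Polymath}]\label{thm:polymath}
Let $G$ be any group, and let $\ell : G \to [0,\infty)$ satisfy
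$\ell(gh) \le \ell(g)+\ell(h)$, $\ell(g^{-1}) = \ell(g)$ and
$\ell(g^2) = 2\ell(g)$ for all $g,h \in G$.
Then $\ell([g,h]) = 0$ for all $g,h \in G$.
\end{theorem}

\begin{proof}
If $f : G \to \R$ is bounded above and $f(g^2) \ge 2f(g)$ for all $g$, then
$f \le 0$, because $2^nf(g) \le f(g^{2^n})$ for all $n$. We apply this to
three functions, each depending on an arbitrary fixed $h \in G$.

First let $f(g) = \ell(g^h) - \ell(g)$. Then $f(g) \le 2\ell(h)$ and
$f(g^2) = 2f(g)$, so $f \le 0$. Hence $\ell$ is constant on conjugacy classes,
and $\ell([g,h]) = \ell((h^g)^{-1}h) \le 2\ell(h)$.

Next let $f(g) = 2\ell(g) - \ell(gg^h)$. Since $g^2 = gg^h\,[g,h]^{-1}$, we
have $f(g) \le \ell([g,h]) \le 2\ell(h)$. With $p = gg^h$ we have
$g^2(g^2)^h = (gpg^{-1})\,p$, so $f(g^2) \ge 4\ell(g) - 2\ell(p) = 2f(g)$.
So $f \le 0$; that is, $\ell(ab) \ge 2\ell(a)$ whenever $a$ and $b$ are
conjugate.

Finally let $f(g) = \ell([g,h])$, which is at most $2\ell(h)$.
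By \eqref{eq:comm} and the previous paragraph, $f(g^2) \ge 2f(g)$.
So $f = 0$.
\end{proof}

The conclusions of the first two applications are due to
Polymath~\cite[Section 2]{Polymath}: they are conjugation invariance and a
special case of the splitting lemma. The third application takes the place of
the rest of their argument.

\end{document}
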